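\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\TN}{\mathbb T^d_N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eee}{\mathrm e}
\newcommand{\dLP}{\mathrm d_{\mathsf{LP}}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step} #1.}

\begin{document}

\title[A short proof of the local mean-field hydrodynamic limit]
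{A short proof of the hydrodynamic limit for local mean-field dynamics with unbounded spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bovier, Ioffe and M\"uller on the hydrodynamic limit of real spins with a polynomial potential and a local mean-field interaction. Although its drift is not Lipschitz, a single spin is a globally Lipschitz function of the path that drives it. The theorem follows from this fact, one contraction, and a law of large numbers for the driving paths. We also recover the well-posedness and regularity of the limit equation, and propagation of chaos in relative entropy.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\TN=\{1,\dots,N\}^d$ be the discrete torus and $\Td$ the unit torus. We study real spins that evolve by
\begin{equation}\label{eq:sde}
\dd\theta_i(t)=-\psi'(\theta_i(t))\,\dd t+\frac1{N^d}\sum_{j\in\TN}J\Big(\frac{j-i}N\Big)\theta_j(t)\,\dd t+\dd B_i(t),\qquad i\in\TN .
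\end{equation}
The potential $\psi$ is a polynomial with leading term $\theta^{2k}$, $k\ge2$. The kernel $J:\Td\to\R_+$ is smooth and symmetric. The Brownian motions $B_i$ are independent of each other and of the initial spins. Densities are taken with respect to
\[
\pi(\dd\theta)=\eee^{-2\psi(\theta)}\dd\theta ,
\]
which we make a probability measure by adding a constant to $\psi$.

The macroscopic state of the system is the empirical measure
\[
\mu^N_t=\frac1{N^d}\sum_{i\in\TN}\delta_{(i/N,\theta_i(t))}.
\]
The spins interact only through the field
\begin{equation}\label{eq:hN}
h^N(x,t)=\int J(y-x)\,\theta\,\mu^N_t(\dd y,\dd\theta).
\end{equation}
For large $N$ this field should be close to a deterministic field $h$. A spin near $x$ should then follow
\begin{equation}\label{eq:one}
\dd\theta(t)=\big(h(x,t)-\psi'(\theta(t))\big)\dd t+\dd B(t).
\end{equation}
The \emph{local McKean--Vlasov equation} requires that the diffusions \eqref{eq:one} reproduce the field $h$. The main theorem of Bovier, Ioffe and M\"uller \cite[Theorem 3.3]{BIM} says that $\mu^N$ converges to the solution of this equation, uniformly on bounded time intervals. The initial spins may be dependent: their law need only have relative entropy $o(N^d)$ with respect to a slowly varying product measure. We prove this result, under the same hypotheses, as Theorem~\ref{thm:HDL}.

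The proof in \cite{BIM} constructs the limit from heat kernel formulas, energy estimates and a comparison with reflected diffusions. Convergence is then obtained from Girsanov's formula for the $N^d$ spins, an exponential moment bound for quadratic forms, exponential tightness and a large deviation upper bound. The model has also been treated through large deviations \cite{Mul} and gradient flows \cite{BB}. A shorter route to such limits is the coupling method \cite{Szn}, which Lu\c{c}on \cite{Luc} carried out for a class of systems containing \eqref{eq:sde}; see also \cite{LS}. That work uses moment bounds and a fixed point among laws on path space. It assumes independent initial spins with a H\"older profile, and it estimates one test function at one time, so further arguments are needed to reach the theorem of \cite{BIM}.

Our proof is closest to the method of Tanaka \cite{Tan}. The idea that the particle system and its limit solve the same fixed point problem, for two different laws of the driving path, is his. It was developed for Lipschitz drifts by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}, for several classes of non-Lipschitz drifts by Galeati, Harang and Mayorcas \cite{GHM}, and for networks with bounded Lipschitz drifts by Chaintron and Diez \cite{CD}. Three observations make the argument short for \eqref{eq:sde}.
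\begin{enumerate}
\item Because the spins are scalar and $\psi''$ is bounded below, a spin is a globally Lipschitz function of its driving path (Lemma~\ref{lem:lip}). This one inequality gives non-explosion, all moment bounds and stability. The growth of $\psi'$ plays no further part.
\item The unknown can be taken to be the field, a continuous function on a compact set. One contraction then constructs the limit and bounds the distance to it (Lemma~\ref{lem:contr}). No Wasserstein space is needed.
\item The entropy hypothesis can be applied to the driving paths, whose relative entropy is exactly that of the initial data (Proposition~\ref{prop:lln}). So no entropy has to be propagated in time.
\end{enumerate}
The convergence proof consists of these three statements and a triangle inequality. It uses no stochastic calculus, no partial differential equation and no tightness argument. The individual devices are old. Lemma~\ref{lem:lip} is proved by the last-zero argument familiar from Skorokhod reflection on a half-line, the weighted norm in Lemma~\ref{lem:contr} is Bielecki's, and the uniformity in Proposition~\ref{prop:lln} is obtained as in \cite{Jen}.

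Section~\ref{sec:MV} solves the limit equation. Its last subsection shows that the solution has the regularity asserted in \cite[Theorem 2.7]{BIM}; this is not needed for convergence. Section~\ref{sec:HDL} proves the hydrodynamic limit, and Section~\ref{sec:PC} deduces propagation of chaos. We do not discuss the large deviation principle outlined in \cite[Section 5]{BIM}.

\section{Local McKean--Vlasov equation}\label{sec:MV}

Fix $T<\infty$, and fix $L\ge0$ with $\psi''\ge-L$. Let $\cC=C([0,T],\R)$, and put $\|w\|_t=\max_{s\le t}|w(s)|$ and $\|w\|=\|w\|_T$. We write $\sigma(F)$ for the integral of a function $F$ against a measure $\sigma$.

\subsection{One spin as a function of its driving path}

\begin{lemma}\label{lem:lip}
For every $w\in\cC$ the equation
\begin{equation}\label{eq:path}
\theta(t)=w(t)-\int_0^t\psi'(\theta(s))\,\dd s
\end{equation}
has a unique solution $\theta=Sw\in\cC$. With $K=2\eee^{LT}$,
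\begin{equation}\label{eq:lip}
|Sw(t)-Sv(t)|\le K\|w-v\|_t\qquad\text{for all }w,v\in\cC,\ t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ and $\eta$ be solutions driven by $w$ and $v$ on some interval $[0,\tau]$. Put $D=\theta-\eta$ and $e=w-v$. Suppose that $D(t)>0$. Let $s$ be the last zero of $D$ in $[0,t]$, or $s=0$ if there is none. On $(s,t]$ we have $D>0$, hence $\psi'(\theta)-\psi'(\eta)\ge-LD$. Therefore
\[
D(t)\le\big[D(s)-e(s)\big]+e(t)+L\int_s^tD(r)\,\dd r .
\]
The bracket equals $-e(s)$ in the first case and $0$ in the second. Exchanging $\theta$ and $\eta$ when $D(t)<0$, we get for all $t\le\tau$
\[
|D(t)|\le2\|e\|_t+L\int_0^t|D(r)|\,\dd r .
\]
Gronwall's lemma gives \eqref{eq:lip} on $[0,\tau]$, and in particular uniqueness.

In terms of $u=\theta-w$, equation \eqref{eq:path} is the ordinary differential equation $\dot u=-\psi'(u+w)$, $u(0)=0$. So a solution exists until it blows up. The path $v(t)=\psi'(0)t$ drives the solution $\eta\equiv0$. Comparison with it gives $|\theta(t)|\le K(\|w\|+T|\psi'(0)|)$, which rules out blow-up.
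\end{proof}

A \emph{field} is an element of $\cG=C(\Td\times[0,T],\R)$. The spin at $x$, driven by $w$ in the field $g$, is
\[
\theta^g_t(x,w)=S\Big(w+\int_0^{\cdot}g(x,s)\,\dd s\Big)(t).
\]
For $g=h$ and $w=\theta(0)+B$ this is the solution of \eqref{eq:one}. By Lemma~\ref{lem:lip}, $\theta^g_t(x,w)$ is continuous in $(t,x,w)$, and
\begin{align}
|\theta^g_t(x,w)|&\le C_g(1+\|w\|),\label{eq:growth}\\
|\theta^g_t(x,w)-\theta^{g'}_t(x,w)|&\le K\int_0^t|g(x,s)-g'(x,s)|\,\dd s.\label{eq:stab}
\end{align}

\subsection{Strong form of the equation}

The following notions are those of \cite{BIM}.

\begin{definition}\label{def:strong}
A \emph{nice profile} is a family of smooth probability densities $\rho(x,\cdot)$ with respect to $\pi$ such that $x\mapsto\rho(x,\cdot)$ is continuous from $\Td$ to $L^2(\pi)$. A \emph{strong solution} of the local McKean--Vlasov equation with initial profile $\rho_0$ is a pair $(\rho,h)$ with the following properties.
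\begin{itemize}
\item[(i)] For all $x\in\Td$ and $t\ge0$, the diffusion \eqref{eq:one} with initial density $\rho_0(x,\cdot)$ has density $\rho_t(x,\cdot)$ at time $t$, and
\begin{equation}\label{eq:LMV}
h(x,t)=\int_{\Td}\int_\R J(y-x)\,\theta\,\rho_t(y,\theta)\,\pi(\dd\theta)\,\dd y .\tag{L-MV}
\end{equation}
\item[(ii)] The field $h$ and its time derivatives of all orders are continuous on $\Td\times[0,\infty)$. Each $\rho_t$ is a nice profile. For each $x$, the function $(t,\theta)\mapsto\rho_t(x,\theta)$ is smooth on $[0,\infty)\times\R$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:MV}
Every nice profile $\rho_0$ is the initial profile of exactly one strong solution.
\end{theorem}

From now on a nice profile $\rho_0$ is fixed. Let $Q$ be the law on $\cC$ of a Brownian motion with initial distribution $\pi$. Put
\[
Q_x(\dd w)=\rho_0(x,w(0))\,Q(\dd w),\qquad \nu(\dd x,\dd w)=\dd x\,Q_x(\dd w).
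\]
Thus $Q_x$ is the law of the path that drives a spin at $x$. Under $Q$ the norm $\|w\|$ has all exponential moments. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:expmom}
\sup_{x\in\Td}Q_x\big(\eee^{c\|w\|}\big)<\infty\qquad\text{for all }c>0 .
\end{equation}
Moreover, if $F(x,t,w)$ is continuous and $|F|$ is bounded by a polynomial in $\|w\|$, then
\begin{equation}\label{eq:cont}
(x,t)\mapsto Q_x\big(F(x,t,\cdot)\big)\quad\text{is continuous.}
\end{equation}
Indeed, this is the scalar product of $F(x,t,w)$ and $\rho_0(x,w(0))$ in $L^2(Q)$, and both depend continuously on $(x,t)$ in that space.

\subsection{The map $\Phi$}

Let $\sigma$ be a probability measure on $\Td\times\cC$ with $\sigma(\|w\|)<\infty$. For $g\in\cG$ define
\[
\Phi_\sigma g(x,t)=\int J(y-x)\,\theta^g_t(y,w)\,\sigma(\dd y,\dd w).
\]
By \eqref{eq:growth} and dominated convergence, $\Phi_\sigma g\in\cG$.

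\begin{lemma}\label{lem:contr}
The map $\Phi_\sigma$ has a unique fixed point $h_\sigma\in\cG$. There is a constant $C_T$, independent of $\sigma$, such that
\begin{equation}\label{eq:apost}
\|h_\sigma-g\|_\infty\le C_T\|\Phi_\sigma g-g\|_\infty\qquad\text{for all }g\in\cG .
\end{equation}
\end{lemma}

\begin{proof}
Take $\lambda>2K\|J\|_\infty$ and give $\cG$ the complete norm $\|g\|_*=\max_{x,t}\eee^{-\lambda t}|g(x,t)|$. By \eqref{eq:stab},
\[
|\Phi_\sigma g(x,t)-\Phi_\sigma g'(x,t)|\le K\|J\|_\infty\|g-g'\|_*\int_0^t\eee^{\lambda s}\dd s\le\tfrac12\eee^{\lambda t}\|g-g'\|_* .
\]
So $\Phi_\sigma$ is a contraction with constant $\frac12$. Its fixed point satisfies
$\|h_\sigma-g\|_*\le\frac12\|h_\sigma-g\|_*+\|\Phi_\sigma g-g\|_*$, which gives \eqref{eq:apost} with $C_T=2\eee^{\lambda T}$.
\end{proof}

On $[0,T]$, equation \eqref{eq:LMV} reads $h=\Phi_\nu h$. The field of any strong solution is therefore
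\[
h=h_\nu ,
\]
and $\mu_t=\rho_t(x,\theta)\,\dd x\,\pi(\dd\theta)$ is given by
\begin{equation}\label{eq:mu}
\mu_t(f)=\int f\big(y,\theta^h_t(y,w)\big)\,\nu(\dd y,\dd w).
\end{equation}
Sections~\ref{sec:HDL} and~\ref{sec:PC} use nothing about the solution beyond these two formulas.

\subsection{Proof of Theorem~\ref{thm:MV}}

Uniqueness has just been shown. The restriction of a fixed point to a shorter time interval is again a fixed point. Hence the fields $h_\nu$ for different $T$ agree and define a continuous $h$ on $\Td\times[0,\infty)$. It remains to show that the diffusions \eqref{eq:one} have densities and that (ii) holds.

\step{1} \emph{The field is smooth in time.}
For a polynomial $p$ put $m_p(x,t)=Q_x\big(p(\theta^h_t(x,\cdot))\big)$. This function is continuous by \eqref{eq:growth} and \eqref{eq:cont}. By \eqref{eq:growth} and \eqref{eq:expmom} we may take expectations in It\^o's formula. Together with $h=\Phi_\nu h$ this gives
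\[
\partial_tm_p=m_{p''/2-\psi'p'}+h\,m_{p'},\qquad h(x,t)=\int J(y-x)\,m_{\mathrm{id}}(y,t)\,\dd y .
\]
If every $m_p$ has $n$ jointly continuous time derivatives, then so does $h$, and then every $m_p$ has $n+1$. The claim follows by induction.

\step{2} \emph{The densities exist and are continuous in $x$.}
By the Cameron--Martin formula, the law of $w+\int_0^\cdot h(x,s)\dd s$ under $Q_x$ has the $Q$-density
\[
Z_x=\rho_0(x,w(0))\exp\Big(\int_0^Th(x,s)\,\dd w(s)-\frac12\int_0^Th(x,s)^2\,\dd s\Big).
\]
The two factors are independent under $Q$, so
\[
Q(Z_xZ_y)=\pi\big(\rho_0(x,\cdot)\rho_0(y,\cdot)\big)\exp\Big(\int_0^Th(x,s)h(y,s)\,\dd s\Big).
\]
This is continuous in $(x,y)$. Hence $x\mapsto Z_x$ is continuous in $L^2(Q)$.

The measure $\pi$ is invariant for the non-explosive diffusion $\dd\theta=-\psi'(\theta)\dd t+\dd B$, being its normalised speed measure \cite[Chapter 23]{Kal}. So $Sw(t)$ has law $\pi$ under $Q$. It follows that the law of $\theta^h_t(x,\cdot)$ under $Q_x$ has the $\pi$-density
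\[
\rho_t(x,\theta)=\E_Q\big[Z_x\,\big|\,Sw(t)=\theta\big].
\]
Conditional expectation is a contraction in $L^2$, so $x\mapsto\rho_t(x,\cdot)$ is continuous in $L^2(\pi)$.

\step{3} \emph{The densities are smooth, up to $t=0$.}
We use two classical facts. First, for $b\in C^\infty(\R^2)$ the operator
\[
\cL u=\partial_tu-\tfrac12\partial_\theta^2u+\partial_\theta(bu)
\]
is hypoelliptic: a distribution $u$ is smooth if $\cL u$ is \cite[Theorem 1.1]{Hor}. Second, by Borel's lemma, any sequence in $C^\infty(\R)$ is the sequence $(\partial_t^nv(0,\cdot))_{n\ge0}$ of some $v\in C^\infty(\R^2)$.

Fix $x$, extend $h(x,\cdot)$ smoothly to $\R$, and take $b=h(x,t)-\psi'(\theta)$. Let $u_t$ be the law of \eqref{eq:one} at time $t\ge0$, and let $u_t=0$ for $t<0$. By It\^o's formula, the distribution $u=\dd t\,u_t(\dd\theta)$ satisfies $\cL u=\delta_0(t)\,q(\theta)$, where $q=\rho_0(x,\cdot)\eee^{-2\psi}$ is smooth. The conditions $v(0,\cdot)=q$ and $\partial_t^n\cL v(0,\cdot)=0$, $n\ge0$, determine the functions $\partial_t^nv(0,\cdot)$ recursively. By Borel's lemma some smooth $v$ satisfies them all. Then
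\[
\cL\big(u-\mathbf 1_{\{t\ge0\}}v\big)=-\mathbf 1_{\{t\ge0\}}\cL v
\]
is smooth on $\R^2$, and hence so is $u-\mathbf 1_{\{t\ge0\}}v$. Thus $u$ has a Lebesgue density that is smooth on $[0,\infty)\times\R$. Since $t\mapsto u_t$ is weakly continuous on $[0,\infty)$, the section of this density at each $t\ge0$ is a version of $\rho_t(x,\cdot)\eee^{-2\psi}$. \qed

\section{Hydrodynamic limit}\label{sec:HDL}

Let $f_0^N$ be the density of the initial spins, and let $\rho_0^N=\prod_{i}\rho_0(i/N,\theta_i)$. Writing $\cH$ for relative entropy, the hypothesis of \cite{BIM} is
\begin{equation}\label{eq:C}
H_N:=\cH\big(f_0^N\,\big|\,\rho_0^N\big)=o(N^d).\tag{C}
\end{equation}
Let $\Lip$ be the set of $1$-Lipschitz functions on $\Td\times\R$ with $\|f\|_\infty\le1$, and let
\[
\dLP(\mu,\mu')=\sup_{f\in\Lip}|\mu(f)-\mu'(f)|.
\]
The driving paths of the spins, and their empirical measure, are
\[
W_i=\theta_i(0)+B_i,\qquad \nu^N=\frac1{N^d}\sum_{i\in\TN}\delta_{(i/N,W_i)}.
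\]
With $h^N$ as in \eqref{eq:hN}, the system \eqref{eq:sde} says that $\theta_i(t)=\theta^{h^N}_t(i/N,W_i)$. Substituting this into \eqref{eq:hN} gives $h^N=\Phi_{\nu^N}h^N$. Conversely, a fixed point of $\Phi_{\nu^N}$ yields a solution. So \eqref{eq:sde} has a unique solution for every realisation of the $W_i$, and
\begin{equation}\label{eq:muN}
h^N=h_{\nu^N},\qquad \mu^N_t(f)=\int f\big(y,\theta^{h^N}_t(y,w)\big)\,\nu^N(\dd y,\dd w).
\end{equation}

The only probabilistic estimate we need does not involve the dynamics.

\begin{proposition}\label{prop:lln}
Let $A$ be a compact metric space. Let $(a,y,w)\mapsto F_a(y,w)$ be continuous on $A\times\Td\times\cC$, with $|F_a(y,w)|\le C(1+\|w\|)$. Under \eqref{eq:C},
\[
\lim_{N\to\infty}\E\max_{a\in A}\big|\nu^N(F_a)-\nu(F_a)\big|=0 .
\]
\end{proposition}

We prove this in Subsection~\ref{sub:lln}, after deducing the main theorem.

\begin{theorem}\label{thm:HDL}
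Let $\rho_0$ be a nice profile, let $(\rho,h)$ be the corresponding strong solution, and put $\mu_t=\rho_t(x,\theta)\eee^{-2\psi(\theta)}\dd x\,\dd\theta$. If \eqref{eq:C} holds, then for every $T<\infty$
\[
\lim_{N\to\infty}\E\max_{t\le T}\dLP(\mu^N_t,\mu_t)=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\E\|h^N-h\|_\infty=0 .
\]
In particular, $\mathbb P\big(\max_{t\le T}\dLP(\mu^N_t,\mu_t)\ge\epsilon\big)\to0$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Consider the two families
\[
F_{x,t}(y,w)=J(y-x)\,\theta^h_t(y,w),\qquad G_{f,t}(y,w)=f\big(y,\theta^h_t(y,w)\big),
\]
indexed by $\Td\times[0,T]$ and by $\Lip\times[0,T]$. With the topology of locally uniform convergence, $\Lip$ is compact and metrisable by the Arzel\`a--Ascoli theorem. Both families are jointly continuous. The first has linear growth by \eqref{eq:growth}, and the second is bounded. So Proposition~\ref{prop:lln} applies to both.

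Take $\sigma=\nu^N$ and $g=h=\Phi_\nu h$ in \eqref{eq:apost}. This gives
\begin{equation}\label{eq:field}
\|h^N-h\|_\infty\le C_T\max_{x,t}\big|\nu^N(F_{x,t})-\nu(F_{x,t})\big| .
\end{equation}
By \eqref{eq:muN} and \eqref{eq:stab}, $|\mu^N_t(f)-\nu^N(G_{f,t})|\le KT\|h^N-h\|_\infty$ for $f\in\Lip$. By \eqref{eq:mu}, $\mu_t(f)=\nu(G_{f,t})$. Hence
\[
\max_{t\le T}\dLP(\mu^N_t,\mu_t)\le KT\|h^N-h\|_\infty+\max_{f,t}\big|\nu^N(G_{f,t})-\nu(G_{f,t})\big| .
\]
Take expectations in the last two displays and apply Proposition~\ref{prop:lln}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lln}}\label{sub:lln}

We first treat a single function $F$. By \eqref{eq:cont}, $m(x)=Q_x(F(x,\cdot))$ is continuous, so the Riemann sums $N^{-d}\sum_im(i/N)$ converge to $\nu(F)$. It is therefore enough to show that $\E|X|=o(N^d)$, where
\[
X=\sum_{i\in\TN}\xi_i,\qquad \xi_i=F(i/N,W_i)-m(i/N).
\]
Let $\hat\E$ denote expectation when $(W_i)$ has the product law $\bigotimes_iQ_{i/N}$. Under this law the $\xi_i$ are independent and centred. By \eqref{eq:expmom}, $\hat\E\eee^{|\xi_i|}\le M$ with $M$ independent of $i$ and $N$. For $0<\alpha\le1$ we have $\eee^{\pm\alpha u}\le1\pm\alpha u+\alpha^2\eee^{|u|}$, and so
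\[
\hat\E\eee^{\alpha|X|}\le\hat\E\eee^{\alpha X}+\hat\E\eee^{-\alpha X}\le2\eee^{M\alpha^2N^d}.
\]
The true law of $(W_i)$ differs from the product law only in the distribution of the starting points. Its relative entropy with respect to the product law is thus $H_N$. The entropy inequality $\E Y\le H_N+\log\hat\E\eee^{Y}$, valid for every function $Y\ge0$ of $(W_i)$ \cite[Appendix 1.8]{KL}, gives
\[
\frac{\E|X|}{N^d}\le\frac{H_N+\log2}{\alpha N^d}+M\alpha .
\]
Let $N\to\infty$ and then $\alpha\to0$.

For a general family, let $A_\delta$ be a finite $\delta$-net in $A$, and put
\[
R_\delta(y,w)=\max_{\operatorname{dist}(a,a')\le\delta}|F_a(y,w)-F_{a'}(y,w)| .
\]
Since $A$ is compact, $R_\delta$ is continuous and tends to $0$ pointwise as $\delta\to0$. It is bounded by $2C(1+\|w\|)$. We have
\[
\max_{a\in A}\big|\nu^N(F_a)-\nu(F_a)\big|\le\sum_{a\in A_\delta}\big|\nu^N(F_a)-\nu(F_a)\big|+\nu^N(R_\delta)+\nu(R_\delta).
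\]
By the case of a single function, the expectation of the right-hand side tends to $2\nu(R_\delta)$ as $N\to\infty$. By dominated convergence, $\nu(R_\delta)\to0$ as $\delta\to0$. \qed

\begin{remark}
The only property of $J$ that we used is continuity. The continuity of $\rho_0$ in $x$ entered the convergence proof through the Riemann sums. Mere measurability, as suggested in \cite[Remark 2.5]{BIM}, would not be enough: \eqref{eq:C} involves only rational $x$, whereas $\mu_0$ does not depend on the values of $\rho_0$ at these points.
\end{remark}

\section{Propagation of chaos}\label{sec:PC}

Assume now that $f^N_0=\rho^N_0$. Fix distinct points $x_1,\dots,x_n\in\Td$ and put $i_\ell=\lfloor Nx_\ell\rfloor$. These sites are distinct for large $N$. Let $\cP^N$ be the law of $(\theta_{i_1},\dots,\theta_{i_n})$ on $\cC^n$. Let $\hat\cP^N$ be the law of $n$ independent diffusions \eqref{eq:one}, with fields $h(x_\ell,\cdot)$ and initial densities $\rho_0(i_\ell/N,\cdot)$.\footnote{These are the initial densities used in the proof of \cite[Theorem 4.1]{BIM}. The definition preceding that theorem has $\rho_0(x_\ell,\cdot)$ instead. With that choice the entropy can be infinite already at time $0$, since the support of $\rho_0(x,\cdot)$ may move with $x$.}

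\begin{theorem}
For every nice profile $\rho_0$ and every $T<\infty$, $\ \lim_{N\to\infty}\cH(\cP^N\,|\,\hat\cP^N)=0$.
\end{theorem}

\begin{proof}
We use F\"ollmer's entropy bound, in the form of \cite[Proposition 1]{Leh}. If $B$ is an $n$-dimensional Brownian motion in some filtration and $u$ is continuous and adapted, then the law of $B+\int_0^\cdot u\,\dd s$ has relative entropy at most $\frac12\E\int_0^T|u|^2\dd s$ with respect to Wiener measure.

Put $u_\ell(t)=h^N(i_\ell/N,t)-h(x_\ell,t)$. Then
\[
\theta_{i_\ell}=\theta^h\Big(x_\ell,\,W_{i_\ell}+\int_0^\cdot u_\ell\,\dd s\Big),
\]
while $\hat\cP^N$ is the law of $(\theta^h(x_\ell,W_{i_\ell}))_{\ell\le n}$. Apply the bound conditionally on the initial spins, and average over them. Since relative entropy does not increase under measurable maps,
\[
\cH(\cP^N\,|\,\hat\cP^N)\le\frac12\sum_{\ell=1}^n\E\int_0^Tu_\ell(t)^2\,\dd t .
\]
As $h$ is uniformly continuous on $\Td\times[0,T]$, it suffices to show that $\|h^N-h\|_\infty\to0$ in $L^2$. Theorem~\ref{thm:HDL} gives convergence in $L^1$. By \eqref{eq:field} and \eqref{eq:growth}, $\|h^N-h\|_\infty\le C(1+\nu^N(\|w\|))$. The right-hand side is bounded in $L^3$ by \eqref{eq:expmom}, so the convergence holds in $L^2$.
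\end{proof}

\end{document}
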